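\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Supp}{SS}
\DeclareMathOperator{\nam}{Nam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Fully supported Harish-Chandra bimodules via Dunkl operators}
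\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Simental's classification of Harish-Chandra bimodules with full support over rational Cherednik algebras, for every complex reflection group $W$ and every pair of parameters. The representation of $W$ attached to a bimodule is the centralizer of the differential operators in its localization to the regular locus. We decide which representations occur by expanding the Calogero-Moser operators in Laurent series along each reflection hyperplane. The proof does not use restriction functors, category $\cO$ or Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The subject of this paper is the classification of fully supported Harish-Chandra bimodules over rational Cherednik algebras. Let $W$ be a complex reflection group acting on a vector space $\hh$, let $\cS$ be its set of reflections, and let $\fp$ be the space of conjugation invariant functions $\cS \to \CC$. To each $c \in \fp$, Etingof and Ginzburg \cite{EG} attach a filtered deformation $H_c$ of $\CC[\hh\oplus\hh^*]\# W$, see Subsection \ref{subsect:RCA}. Every $H_c$ contains $\CC[\hh]^W$ and $\CC[\hh^*]^W$, so an element $a$ of either of these algebras acts on any $H_c$-$H_{c'}$-bimodule by $\ad(a)b = ab - ba$. A finitely generated bimodule is called \emph{Harish-Chandra}, or HC, if all these operators are locally nilpotent. Such bimodules form an abelian category $\HC(c,c')$, which is monoidal when $c = c'$. We write $\overline{\HC}(c,c')$ for its quotient by the Serre subcategory of bimodules whose singular support is not all of $(\hh\oplus\hh^*)/W$.

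HC bimodules were introduced by Berest, Etingof and Ginzburg \cite{BEG, BEG2}. For a Coxeter group and integral parameters, they identified $\HC(c,c')$ with the category $\Rep W$ of finite dimensional representations of $W$. The description of $\overline{\HC}(c,c')$ in general is due to Simental. It involves a lattice $\fp_{\ZZ} \subseteq \fp$, the Namikawa-Weyl group $\nam$, which acts on $\fp$, and a normal reflection subgroup $W_c \subseteq W$. All three are recalled in Subsection \ref{subsect:exponents}.

\begin{theorem}[\cite{S}, Theorem 1.1]\label{thm:main}
For any complex reflection group $W$ and any $c, c' \in \fp$:
\begin{enumerate}
\item $\overline{\HC}(c,c') \neq 0$ if and only if $c - \sigma c' \in \fp_{\ZZ}$ for some $\sigma \in \nam$.
\item In that case there is an equivalence $\overline{\HC}(c,c') \cong \Rep(W/W_c)$, which is monoidal when $c = c'$.
\end{enumerate}
\end{theorem}

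The proof in \cite{S} rests on the restriction functors of \cite{BE, L1}, on a theorem that extends bimodules from parabolic subgroups, on the KZ functor \cite{GGOR} and its essential surjectivity \cite{L2}, and on isomorphisms between spherical subalgebras at different parameters. Losev \cite{L4} later generalized the case $c = c'$ to conical symplectic singularities without slices of type $E_8$, and sketched the case of two parameters. His argument also uses an extension theorem, together with a comparison with HC bimodules over semisimple Lie algebras.

Our purpose is to deduce Theorem \ref{thm:main} directly from the Dunkl embedding $H_c \hookrightarrow \cD(\hh^{reg})\# W$. The results of \cite{S} on bimodules with smaller support in type A are not treated here. There are two steps. A computation with principal symbols shows that the localization of a HC bimodule to $\hh^{reg}$ has the form $V \otimes (\cD(\hh^{reg})\# W)$ for a representation $V$ of $W$, see Proposition \ref{prop:structure}. An irreducible $V$ then occurs exactly when a copy of $V^*$ in $\CC[\hh]$, multiplied by a high power of the discriminant, is ad-nilpotent for the Calogero-Moser operators. Theorem \ref{thm:nilpotent} decides when this happens, by counting roots of polynomials in one variable. In this way every irreducible object is obtained from one explicit generator, and no bimodule has to be glued or transported between parameters.

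Several ingredients come from earlier work. Localization to $\hh^{reg}$ and reduction to the reflection hyperplanes are both used in \cite{S}, the former also in the work of Spencer cited there. The embedding of $\overline{\HC}(c,c)$ into $\Rep W$ was first obtained in \cite{L1}. Lemma \ref{lemma:local} is an explicit form of a reduction to rank one that can be found in \cite[Section 2]{BLNS} and goes back to \cite{BE}, see also \cite[Section 3]{BC}. Its divisibility conditions are familiar from the rank one algebras of \cite{H}. Finally, the idea of applying the adjoint action of Calogero-Moser operators to a polynomial, and of showing that the process stops because principal symbols have no poles, is due to Berest and Chalykh, see \cite[Sections 4 and 5]{BC2} and the references there.

The paper is organized as follows. Section \ref{sect:prelim} fixes notation and expresses $\fp_{\ZZ}$, $\nam$ and $W_c$ in terms of local exponents. Section \ref{sect:reduction} proves the criterion for ad-nilpotency, and Section \ref{sect:localization} describes localized HC bimodules. These two sections are independent of each other. In Section \ref{sect:full} we combine them to prove Theorem \ref{thm:main}.

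\section{Preliminaries}\label{sect:prelim}

\subsection{Rational Cherednik algebras}\label{subsect:RCA}
Let $\cA$ be the set of reflection hyperplanes. For $\Gamma \in \cA$, choose $\alpha_\Gamma \in \hh^*$ with kernel $\Gamma$, let $W_\Gamma$ be the pointwise stabilizer of $\Gamma$, and put $\ell_\Gamma := |W_\Gamma|$. The formula $s(\alpha_\Gamma) = \lambda_s\alpha_\Gamma$ defines an isomorphism $s \mapsto \lambda_s$ from $W_\Gamma$ to the group of $\ell_\Gamma$-th roots of unity. For $1 \neq s \in W_\Gamma$, put $\alpha_s := \alpha_\Gamma$ and let $\alpha_s^\vee \in \hh$ be the $\lambda_s^{-1}$-eigenvector of $s$ with $\langle\alpha_s,\alpha_s^\vee\rangle = 2$. The algebra $H_c$ is obtained from $T(\hh\oplus\hh^*)\# W$ by imposing
\[
[x,x'] = [y,y'] = 0, \qquad [y,x] = \langle x,y\rangle - \sum_{s \in \cS} c(s)\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s \qquad (x,x' \in \hh^*,\ y,y' \in \hh).
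\]

If the integers $n_\Gamma$ depend only on the $W$-orbit of $\Gamma$, then $\prod_\Gamma \alpha_\Gamma^{n_\Gamma}$ transforms under $W$ by a character $\chi$, and
\begin{equation}\label{eqn:chi}
\chi(s) = \lambda_s^{n_\Gamma} \qquad (s \in W_\Gamma).
\end{equation}
Indeed, the product of the factors other than $\alpha_\Gamma^{n_\Gamma}$ is an eigenvector of $s$ with nonzero restriction to $\Gamma$, so $s$ fixes it. In particular, $\delta := \prod_\Gamma\alpha_\Gamma^{\ell_\Gamma}$ is invariant. By Steinberg's theorem, $W$ acts freely on $\hh^{reg} := \{\delta \neq 0\}$.

We say that $m \in \ZZ$ is a \emph{$\Gamma$-weight} of a vector in a representation of $W$ if the vector has a nonzero isotypic component for the character $s \mapsto \lambda_s^m$ of $W_\Gamma$. The $\Gamma$-weights of a representation are those of its vectors.

\subsection{Dunkl and Calogero-Moser operators}\label{subsect:dunkl}
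Let $\cD$ be the algebra of differential operators on $\hh^{reg}$, and let $\cD W := \cD\# W$, filtered by order. Put $\gamma_s := 2c(s)/(1-\lambda_s)$. The Dunkl embedding $H_c \hookrightarrow \cD W$ is the identity on $\hh^*$ and $W$, and sends $y \in \hh$ to
\begin{equation}\label{eqn:dunkl}
T_y := \partial_y + \sum_{s \in \cS}\gamma_s\frac{\langle\alpha_s,y\rangle}{\alpha_s}\,s.
\end{equation}
It identifies the Ore localization $H_c[\delta^{-1}]$ with $\cD W$, see \cite{DO} and \cite[Proposition 4.5]{EG}. One often writes $s-1$ for the last factor in (\ref{eqn:dunkl}). The two versions differ by the automorphism $\partial_y \mapsto \partial_y + \omega(y)$ of $\cD W$, where $\omega$ is the closed invariant form $\sum_s\gamma_s\, d\log\alpha_s$. We use (\ref{eqn:dunkl}) because of the next lemma.

Throughout the paper, $p$ denotes a homogeneous element of $\CC[\hh^*]^W = S(\hh)^W$ of degree $d > 0$. A prime marks objects built from $c'$ instead of $c$.

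\begin{lemma}\label{lemma:symbol}
The element $p(T) - p(\partial)$ has order at most $d-2$.
\end{lemma}
\begin{proof}
For a monomial $f = y_1\cdots y_d$, the element $f(T) - f(\partial)$ has order at most $d-1$, and its symbol in that order is
\[
\sum_{s \in \cS}\frac{\gamma_s}{\alpha_s}\sum_{j=1}^d\langle\alpha_s,y_j\rangle\, y_1\cdots y_{j-1}\, s(y_{j+1}\cdots y_d)\, s
= \sum_{s \in \cS}\frac{2\gamma_s}{1-\lambda_s^{-1}}\,\frac{f - s(f)}{\alpha_s\alpha_s^\vee}\, s.
\]
The inner sum telescopes because $y - s(y) = \frac12(1-\lambda_s^{-1})\langle\alpha_s,y\rangle\alpha_s^\vee$. The right-hand side is linear in $f$ and vanishes on invariants.
\end{proof}

Let $e := |W|^{-1}\sum_w w$. The map $b \mapsto be$ is a bijection from $\cD$ to $\cD We$, so we may define the \emph{Calogero-Moser operator} $L_p \in \cD$ by $p(T)e = L_pe$. It is $W$-invariant and has order $d$ and principal symbol $p$. It is homogeneous of degree $-d$ for the grading with $\deg\hh^* = 1$ and $\deg\partial_y = -1$.

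\subsection{Exponents}\label{subsect:exponents}
For $\Gamma \in \cA$ and $j \geq 0$, define the \emph{exponents}
\[
a_{\Gamma,j} := j - \sum_{s \in \cS\cap W_\Gamma}\gamma_s\lambda_s^{-j}.
\]
We omit the subscript $\Gamma$ when the hyperplane is fixed. We have
\begin{equation}\label{eqn:sum}
a_{j+\ell} = a_j + \ell, \qquad a_0 + \dots + a_{\ell-1} = \ell(\ell-1)/2.
\end{equation}
By Fourier inversion on $W_\Gamma$, to give $c$ is to give, for each orbit in $\cA$, numbers $a_0,\dots,a_{\ell-1}$ with this sum. For example, if $W = \ZZ/2\ZZ$ and $p = y^2$, then $L_p = \partial_x^2 - c(c+1)x^{-2}$, and $a_0 = -c$, $a_1 = 1+c$ are its exponents at $x = 0$ in the usual sense.

The coordinates on $\fp$ used in \cite{S} are the linear functions
\[
k_j := \sum_{s \in \cS\cap W_\Gamma}\gamma_s(\lambda_s^{-j}-1) = j - a_j + a_0.
\]
The lattice $\fp_{\ZZ}$ is defined by the conditions $k_{\Gamma,j} \in \ell_\Gamma\ZZ$ for all $\Gamma$ and $j$. The Namikawa-Weyl group $\nam := \prod_{\Gamma \in \cA/W}\fS_{\ell_\Gamma}$ acts on $\fp$ by permuting $a_0,\dots,a_{\ell-1}$ for each orbit. This is the action of \cite[Subsection 5.2]{S}. Indeed, for $j \geq 2$, exchanging $a_{j-1}$ and $a_j$ replaces $(k_{j-1},k_j)$ by $(k_j-1,k_{j-1}+1)$, while exchanging $a_0$ and $a_1$ replaces $k_1$ by $2-k_1$ and $k_j$ by $1+k_j-k_1$.

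Now put
\[
E_\Gamma(c,c') := \bigl\{m \in \ZZ : \text{the multisets } \{a_j\}_{0 \leq j < \ell} \text{ and } \{a'_j+m\}_{0 \leq j < \ell} \text{ agree in } \CC/\ell\ZZ\bigr\}.
\]
This set depends only on the orbit of $\Gamma$. Clearly $E_\Gamma(c,c) = m_\Gamma\ZZ$ for a positive divisor $m_\Gamma$ of $\ell_\Gamma$, and $E_\Gamma(c,c')$ is either empty or a coset of $m_\Gamma\ZZ$. Let $W_c$ be the group generated by the subgroups of order $m_\Gamma$ of the $W_\Gamma$. It is normal in $W$. It is the group of \cite[Subsection 5.5]{S}, where $m_\Gamma$ is defined as the least $m > 0$ such that multiplication by $\exp(2\pi\sqrt{-1}\,m/\ell)$ preserves the multiset of the numbers $\exp(2\pi\sqrt{-1}(k_j-j)/\ell)$, $0 \leq j < \ell$.

\begin{lemma}\label{lemma:parameters}
There exists $\sigma \in \nam$ with $c - \sigma c' \in \fp_{\ZZ}$ if and only if $E_\Gamma(c,c') \neq \emptyset$ for all $\Gamma$.
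\end{lemma}
\begin{proof}
The condition $c - \sigma c' \in \fp_{\ZZ}$ says that, for each $\Gamma$, the differences $a_j(c) - a_j(\sigma c')$ are all congruent modulo $\ell\ZZ$ to a single $m \in \CC$. Summing over $0 \leq j < \ell$ and using (\ref{eqn:sum}) gives $\ell m \in \ell\ZZ$, so such an $m$ is automatically an integer.
\end{proof}

\subsection{Harish-Chandra bimodules}\label{subsect:HC}
The statement of Theorem \ref{thm:main} relies on two basic facts, see \cite[Lemma 3.3]{BEG} or \cite[Proposition 3.1]{L3}: a HC bimodule is finitely generated as a left module, and a tensor product of HC bimodules is HC. Filter $H_c$ with $\hh^*$ and $W$ in degree $0$ and $\hh$ in degree $1$. The singular support $\Supp(B)$ is the support of the $\CC[\hh\oplus\hh^*]^W$-module $\gr B$, for any good filtration of the left module $B$. The good bimodule filtrations of \cite{S} are in particular filtrations of this kind.

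The derivation $\ad(p)$ of $H_c$ kills $\CC[\hh^*]\# W$ and maps $\hh^*$ into this subalgebra, so it is locally nilpotent. The same argument applies to $\CC[\hh]^W$. By the Leibniz rule, the HC condition can therefore be checked on generators of a bimodule. Since the operators $\ad(p)$ commute, it can also be checked on homogeneous invariants.

\section{Reduction to rank 1}\label{sect:reduction}

Fix $c,c' \in \fp$, and define $W$-equivariant operators on $\cD$ by
\[
\Lambda_p(b) := L_pb - bL'_p.
\]
We call $b \in \cD$ \emph{ad-nilpotent} if, for every $p$, it is killed by a power of $\Lambda_p$. This section is devoted to the following result.

\begin{theorem}\label{thm:nilpotent}
For a homogeneous polynomial $g \in \CC[\hh]$, the following are equivalent.
\begin{enumerate}
\item The element $\delta^Ng \in \cD$ is ad-nilpotent for all large $N$.
\item For every $\Gamma \in \cA$, all $\Gamma$-weights of $g$ lie in $E_\Gamma(c,c')$.
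\end{enumerate}
\end{theorem}

In Subsection \ref{subsect:expansion} we describe the poles of $L_p$ along a hyperplane. The two implications are deduced from this in Subsections \ref{subsect:necessity} and \ref{subsect:sufficiency}.

\subsection{Expansion along a hyperplane}\label{subsect:expansion}
Fix $\Gamma \in \cA$. As coordinates on $\hh$ take $x := \alpha_\Gamma$ and a basis $t = (t_i)$ of the $W_\Gamma$-invariant linear forms. Put $\theta := x\partial_x$, and let $\cE := \CC(t)[\partial_t]$ be the algebra of differential operators in $t$ with rational coefficients. Write $b \in \cD$ as a combination of monomials in $\theta$ and the $\partial_{t_i}$, and expand the coefficients in Laurent series in $x$. This gives a unique expansion
\[
b = \sum_{m \gg -\infty}x^m\, b_m(\theta), \qquad b_m \in \cE[\theta],
\]
in which the order of each $b_m$ is at most that of $b$. The action of $s \in W_\Gamma$ multiplies the $m$-th term by $\lambda_s^m$. Products are computed by the rule
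\begin{equation}\label{eqn:product}
x^nf(\theta)\cdot x^mh(\theta) = x^{n+m}f(\theta+m)h(\theta).
\end{equation}
For $n \geq 0$, put $Q_n(\theta) := \prod_{0 \leq j < n}(\theta - a_j)$.

\begin{lemma}\label{lemma:local}
We have $(L_p)_m = 0$ unless $\ell$ divides $m$. For $n \geq 0$, the coefficient $(L_p)_{-n}$ is divisible by $Q_n$.
\end{lemma}
\begin{proof}
The first claim holds because $L_p$ is invariant. For the second, let $\cR \subseteq \cD$ be the algebra generated by the $\partial_{t_i}$ and the functions $f \in \CC[\hh^{reg}]$ without pole along $\Gamma$. Consider the rank one Dunkl operator
\[
Y := x^{-1}\Bigl(\theta + \sum_{s \in \cS\cap W_\Gamma}\gamma_ss\Bigr).
\]
It commutes with the $\partial_{t_i}$, it satisfies $sYs^{-1} = \lambda_s^{-1}Y$ for $s \in W_\Gamma$, and for $f$ as above
\[
[Y,f] = \partial_x(f) + \sum_{s \in \cS\cap W_\Gamma}\gamma_s\frac{s(f)-f}{x}\, s \ \in\ \cR\cdot\CC W_\Gamma.
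\]
Hence $\cC := \sum_{r \geq 0}\cR\, Y^r\,\CC W_\Gamma$ is a subalgebra of $\cD W$. By (\ref{eqn:dunkl}), every $T_y$ lies in $\cC\cdot\CC W$. Since $wT_y = T_{w(y)}w$, the space $\cC\cdot\CC W$ is stable under right multiplication by $T_y$, so it contains $p(T)$. Thus $L_pe \in \sum_r\cR\, Y^re$.

By induction on $r$ and the definition of the exponents, $Y^re = x^{-r}Q_r(\theta)e$. So $L_p \in \sum_r\cR\, x^{-r}Q_r(\theta)$. The expansion of an element of $\cR$ contains no negative powers of $x$. Therefore only the summands with $r \geq n$ contribute to $(L_p)_{-n}$, and $Q_n$ divides $Q_r$ for these $r$.
\end{proof}

\subsection{Proof of the implication (1) $\Rightarrow$ (2)}\label{subsect:necessity}
Fix $\Gamma$. Invariants separate the orbit of $x \in \hh^*$ from $0$, so we can choose $p$ with $p(x) = 1$. Its degree $d$ is divisible by $\ell$, because $p(x) = p(\lambda_sx)$ for $s \in W_\Gamma$. The operator $L_p$ has order $d$, and the coefficient of $\partial_x^d$ in it is $p(x) = 1$. By Lemma \ref{lemma:local}, the lowest term of its expansion is therefore $x^{-d}Q_d(\theta)$. Likewise, that of $L'_p$ is $x^{-d}Q'_d(\theta)$.

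Let $n$ be a $\Gamma$-weight of $g$. For large $N$, the corresponding isotypic component of $\delta^Ng$ is nonzero and is killed by a power of $\Lambda_p$. Let $b$ be its last nonzero image, so that $L_pb = bL'_p$. If $x^mf(\theta)$ is the lowest term of $b$, then $m \equiv n \pmod{\ell}$, and (\ref{eqn:product}) gives
\[
Q_d(\theta+m)f(\theta) = f(\theta-d)Q'_d(\theta).
\]
Applying a suitable linear functional $\cE \to \CC$, we may assume that $0 \neq f \in \CC[\theta]$. Now count roots in $\CC/\ell\ZZ$, with multiplicity. The polynomials $f(\theta)$ and $f(\theta-d)$ have the same roots there, hence so do $Q_d(\theta+m)$ and $Q'_d(\theta)$. By (\ref{eqn:sum}), the roots of the latter two are $d/\ell$ copies of $\{a_j-m\}_{0 \leq j < \ell}$ and of $\{a'_j\}_{0 \leq j < \ell}$, respectively. So $m$, and with it $n$, lies in $E_\Gamma(c,c')$. \qed

\subsection{Proof of the implication (2) $\Rightarrow$ (1)}\label{subsect:sufficiency}
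We look for a condition along $\Gamma$ that holds for $\delta^Ng$, is preserved by $\Lambda_p$, and forbids poles in the principal symbol. For $z \in \CC$, put
\[
\mu(z) := \#\{j \geq 0 : a_j = z\}.
\]
By (\ref{eqn:sum}), $\mu$ is the sum of the indicator functions of the progressions $a_j + \ell\ZZ_{\geq 0}$, $0 \leq j < \ell$. For $f \in \cE[\theta]$, let $\nu_z(f)$ be the exponent of the largest power of $\theta - z$ dividing $f$, with $\nu_z(0) = \infty$.

\begin{definition}
An operator $b \in \cD$ is \emph{admissible along $\Gamma$} if $b_m = 0$ for $m \notin E_\Gamma(c,c')$, and
\[
\nu_z(b_m) \geq \mu'(z) - \mu(z+m) \qquad \text{for all } m \in \ZZ,\ z \in \CC.
\]
\end{definition}

\begin{lemma}\label{lemma:admissible}
Admissibility along $\Gamma$ has the following properties.
\begin{enumerate}
\item[(a)] If the $\Gamma$-weights of $g \in \CC[\hh]$ lie in $E_\Gamma(c,c')$, then $\delta^Ng$ is admissible for all large $N$.
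\item[(b)] The principal symbol of an admissible operator has no pole along $\Gamma$.
\item[(c)] If $b$ is admissible, then so is $\Lambda_p(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m \in E_\Gamma(c,c')$. Choose a permutation $\pi$ of $\{0,\dots,\ell-1\}$ such that the numbers $r_j := (a_{\pi(j)} - m - a'_j)/\ell$ are integers. By (\ref{eqn:sum}), $\sum_jr_j = -m$. The function $\rho_m(z) := \mu'(z) - \mu(z+m)$ is the sum over $j$ of the indicator function of $a'_j + \ell\ZZ_{\geq 0}$ minus that of $a'_j + \ell\ZZ_{\geq r_j}$. So $\rho_m$ has finite support, and
\begin{equation}\label{eqn:count}
\sum_{z \in \CC}\rho_m(z) = -m.
\end{equation}

(a) If $m \in E_\Gamma(c,c')$ is large, then all $r_j \leq 0$, so $\rho_m \leq 0$ and there is no condition on $b_m$. Only powers $x^m$ with $m \in E_\Gamma(c,c')$ and $m \geq N$ occur in $\delta^Ng$.

(b) Let $b$ be admissible. By (\ref{eqn:count}), each $b_m$ with $m < 0$ is divisible by a polynomial in $\CC[\theta]$ of degree $-m$. The symbol of $\theta$ is divisible by $x$, so no term $x^mb_m(\theta)$ has a pole in its principal symbol. The principal symbol of $b$ is the sum of those of its terms of maximal order.

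(c) We claim that $\nu_z((L_p)_n) \geq \mu(z) - \mu(z+n)$ for all $n$ and $z$. By Lemma \ref{lemma:local} we may assume that $\ell$ divides $n$. If $n \geq 0$, the right-hand side is at most $0$. If $n < 0$, it equals $\#\{0 \leq j < -n : a_j = z\} = \nu_z(Q_{-n})$, and the claim is again Lemma \ref{lemma:local}. The same holds for $L'_p$ and $\mu'$. Therefore
\begin{align*}
\nu_z\bigl((L_p)_n(\theta+m)\, b_m(\theta)\bigr) &\geq \bigl(\mu(z+m) - \mu(z+m+n)\bigr) + \bigl(\mu'(z) - \mu(z+m)\bigr),\\
\nu_z\bigl(b_m(\theta+n)\,(L'_p)_n(\theta)\bigr) &\geq \bigl(\mu'(z+n) - \mu(z+m+n)\bigr) + \bigl(\mu'(z) - \mu'(z+n)\bigr).
\end{align*}
Both bounds equal $\mu'(z) - \mu(z+m+n)$. Moreover, both products vanish unless $m \in E_\Gamma(c,c')$ and $n \in \ell\ZZ$, in which case $m+n \in E_\Gamma(c,c')$. By (\ref{eqn:product}), $L_pb$ and $bL'_p$ are admissible, and so is their difference.
\end{proof}

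Now assume condition (2) of Theorem \ref{thm:nilpotent}. Take $N$ so large that $\delta^Ng$ is admissible along every $\Gamma$, let $r$ be its degree, and put $b := \Lambda_p^{r+1}(\delta^Ng)$. Suppose that $b \neq 0$. By Lemma \ref{lemma:admissible}, the coefficients of the principal symbol of $b$ have no poles, so they lie in $\CC[\hh]$. Since $L_p$ and $L'_p$ have the same principal symbol, $\Lambda_p$ raises the order by at most $d-1$. It lowers the degree by $d$. So these coefficients are homogeneous of degree at most
\[
r - (r+1)d + (r+1)(d-1) = -1,
\]
which is absurd. Hence $b = 0$, and Theorem \ref{thm:nilpotent} is proved. \qed

\section{Localization to the regular locus}\label{sect:localization}

We now turn to bimodules. In Subsection \ref{subsect:centralizer} we attach a representation of $W$ to each HC bimodule, and in Subsection \ref{subsect:embedding} we show that this embeds $\overline{\HC}(c,c')$ into $\Rep W$.

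\subsection{The centralizer of $\cD$}\label{subsect:centralizer}
For $B \in \HC(c,c')$, put $B_{reg} := \cD W\otimes_{H_c}B = B[\delta^{-1}]$. The operators $\ad(f)$, $f \in \CC[\hh]^W$, remain locally nilpotent on $B_{reg}$. In particular, right multiplication by $\delta$ differs from left multiplication by a locally nilpotent operator commuting with it, and is therefore invertible. So $B_{reg}$ is a $\cD W$-bimodule, on which $H_c$ and $H_{c'}$ act through their embeddings (\ref{eqn:dunkl}). Define
\[
\Phi(B) := \{v \in B_{reg} : bv = vb \text{ for all } b \in \cD\}.
\]
The group $W$ acts on $\Phi(B)$ by conjugation. In the other direction, a representation $V$ of $W$ gives a $\cD W$-bimodule $V\otimes\cD W$, with
\[
bw\cdot(v\otimes u)\cdot u' = w(v)\otimes bwuu' \qquad (b \in \cD,\ w \in W,\ u,u' \in \cD W).
\]
It is free on $V$ from either side. The centralizer of $\cD$ in $\cD W$ is $\CC$, so its centralizer in $V\otimes\cD W$ is $V$.

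\begin{prop}\label{prop:structure}
For $B \in \HC(c,c')$, multiplication $\Phi(B)\otimes\cD W \to B_{reg}$ is an isomorphism of bimodules, and $\Phi(B)$ is finite dimensional.
\end{prop}

The proof applies twice the simplest case of Kashiwara's lemma.

\begin{lemma}\label{lemma:kashiwara}
Let $P_1,\dots,P_n$ and $X_1,\dots,X_n$ be operators on a vector space $U$ such that $[P_i,X_i] = 1$ and all other pairs commute. Then the natural map $\CC[X_1,\dots,X_n]\otimes\bigcap_i\ker P_i \to U$ is an isomorphism onto the space of vectors killed by a power of each $P_i$.
\end{lemma}
\begin{proof}
For $n = 1$, the inverse is Taylor's formula $u \mapsto \sum_rX^r\otimes\Pi(P^ru)/r!$, where $\Pi := \sum_j(-X)^jP^j/j!$. The general case follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Choose dual bases $x_i$ of $\hh^*$ and $y_i$ of $\hh$. Let $M \subseteq B_{reg}$ be the centralizer of $\CC[\hh]$. It is stable under multiplication by $\CC[\hh^{reg}]$, under conjugation by $W$, and under the commuting operators $\nabla_y := [\partial_y,\cdot\,]$.

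{\it Step 1.} View $B_{reg}$ as a module over $\CC[\hh^{reg}\times\hh^{reg}]$. Each vector is killed by a power of the ideal generated by the elements $f\otimes 1 - 1\otimes f$, $f \in \CC[\hh]^W$. The zero set of this ideal is the union of the graphs of the elements of $W$, and these graphs are disjoint. So $B_{reg}$ is the direct sum of its parts supported on the graphs, and right multiplication by $W$ permutes these parts simply transitively. The part supported on the diagonal consists of the vectors killed by a power of each $[x_i,\cdot\,]$. Lemma \ref{lemma:kashiwara}, with $P_i(v) = vx_i - x_iv$ and $X_i(v) = v\partial_{y_i}$, now shows that multiplication gives an isomorphism
\begin{equation}\label{eqn:M}
M\otimes\CC[\partial]\otimes\CC W \xrightarrow{\ \sim\ } B_{reg}.
\end{equation}
Filter $B_{reg}$ by the degree in $\partial$. By the stability properties of $M$, this is a bimodule filtration. We identify $\gr B_{reg}$ with $M\otimes\CC[\hh^*]\otimes\CC W$.

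{\it Step 2.} By Lemma \ref{lemma:symbol}, the operator $\ad(p)\colon v \mapsto p(T)v - vp(T')$ differs from $[p(\partial),\cdot\,]$ by an operator that raises the filtration by at most $d-2$. The element $p(\partial)$ commutes with $\CC[\partial]$ and with $W$. So $\ad(p)$ raises the filtration by at most $d-1$, and the operator of degree $d-1$ that it induces on $\gr B_{reg}$ is $\sum_i\nabla_{y_i}\otimes\partial p/\partial y_i$.

Let $v \in M$ lie in the image of $B$. A power of $\ad(p)$ kills $v$, so
\[
\Bigl(\sum_i\nabla_{y_i}\otimes\frac{\partial p}{\partial y_i}\Bigr)^r(v\otimes 1) = 0 \quad\text{in } M\otimes\CC[\hh^*]
\]
for some $r$. Evaluate this at a point $\xi \in \hh^*$ with trivial stabilizer. We get $\nabla_y^rv = 0$, where $y = d_\xi p \in \hh$. As $p$ varies these vectors span $\hh$, because $\hh^* \to \hh^*/W$ is \'etale at $\xi$. Hence $v$ is killed by a power of every $\nabla_y$.

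{\it Step 3.} Apply Lemma \ref{lemma:kashiwara} to $M$, with $P_i = \nabla_{y_i}$ and $X_i = x_i$. It shows that $\Phi(B)\otimes\CC[\hh]$ embeds in $M$ and contains every $v$ as in Step 2. Any element of $M$ lies in the image of $B$ after multiplication by a power of $\delta$. So $M = \Phi(B)\otimes\CC[\hh^{reg}]$, and (\ref{eqn:M}) becomes the required isomorphism. Finally, $\Phi(B)$ is finite dimensional because $B_{reg}$ is finitely generated.
\end{proof}

\subsection{The embedding into $\Rep W$}\label{subsect:embedding}
The following is a formal consequence of Proposition \ref{prop:structure}.

\begin{cor}\label{cor:embedding}
The functor $\Phi$ induces an exact, fully faithful functor $\overline{\HC}(c,c') \to \Rep W$, which is monoidal when $c = c'$.
\end{cor}
\begin{proof}
Localization is exact, hence so is $\Phi$. A good filtration on $B$ induces one on $B_{reg}$, with associated graded $(\gr B)[\delta^{-1}]$. So $\Supp(B)\cap\{\delta \neq 0\}$ is the singular support of the free $\cD W$-module $B_{reg}$. It is empty if $\Phi(B) = 0$, and is all of $\{\delta \neq 0\}$ otherwise. Thus $\Phi$ kills precisely the bimodules without full support, and it induces an exact faithful functor on $\overline{\HC}(c,c')$.

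A $W$-map $\varphi\colon\Phi(B_1) \to \Phi(B_2)$ extends to a bimodule map $(B_1)_{reg} \to (B_2)_{reg}$. Let $B_3$ be the image of $B_1\oplus B_2$ in $(B_2)_{reg}$, which is a HC bimodule. The map $B_2 \to B_3$ becomes an isomorphism after localization, so it is invertible in $\overline{\HC}(c,c')$. Then $B_1 \to B_3 \leftarrow B_2$ is a morphism that induces $\varphi$. So the functor is full.

For $c = c'$ we have $\Phi(H_c) = \CC$ and
\[
(B_1\otimes_{H_c}B_2)_{reg} = (B_1)_{reg}\otimes_{\cD W}(B_2)_{reg} = \Phi(B_1)\otimes\Phi(B_2)\otimes\cD W.
\]
Hence $v_1\otimes v_2 \mapsto v_1\otimes_{\cD W}v_2$ is an isomorphism $\Phi(B_1)\otimes\Phi(B_2) \to \Phi(B_1\otimes_{H_c}B_2)$, compatible with associativity and with the unit. It follows that the tensor product descends to $\overline{\HC}(c,c)$ and that $\Phi$ is monoidal.
\end{proof}

\section{Bimodules with full support}\label{sect:full}

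It remains to find the image of $\Phi$. We do this in Subsection \ref{subsect:image}, and deduce Theorem \ref{thm:main} in Subsection \ref{subsect:proof}.

\subsection{The image of $\Phi$}\label{subsect:image}
The answer is read off from Theorem \ref{thm:nilpotent}.

\begin{theorem}\label{thm:image}
A representation $V \in \Rep W$ lies in the essential image of $\Phi$ if and only if, for every $\Gamma \in \cA$, all $\Gamma$-weights of $V^*$ lie in $E_\Gamma(c,c')$.
\end{theorem}
\begin{proof}
Since idempotents split in $\overline{\HC}(c,c')$, Corollary \ref{cor:embedding} shows that the image is closed under direct sums and summands. So we may assume that $V$ is irreducible. As $W$ acts faithfully on $\hh$, some homogeneous component of $\CC[\hh]$ contains a copy of $V^*$. Let $g_i$ be a basis of this copy and $v_i$ the dual basis of $V$. Then $g := \sum_iv_i\otimes g_i \in V\otimes\CC[\hh]$ is $W$-invariant. The $\Gamma$-weights of $V^*$ are those of the $g_i$. By Theorem \ref{thm:nilpotent}, we must show that $V$ lies in the image if and only if all $\delta^Ng_i$ are ad-nilpotent for large $N$.

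An invariant element $b \in V\otimes\cD$ commutes with $e$ in the bimodule $V\otimes\cD W$. Therefore
\[
\ad(p)(be) = p(T)e\,b - b\,p(T')e = \bigl((1\otimes\Lambda_p)b\bigr)e,
\]
and $(1\otimes\Lambda_p)b$ is again invariant. So the $\delta^Ng_i$ are all ad-nilpotent if and only if $\delta^Nge$ is killed by a power of each $\ad(p)$.

If $V = \Phi(B)$, then $\delta^Nge \in B_{reg}$ lies in the image of $B$ for large $N$, and so it has this property. Conversely, suppose that $\delta^Nge$ has this property. It also commutes with $\CC[\hh]^W$, so by Subsection \ref{subsect:HC}
\[
B := H_c\,(\delta^Nge)\,H_{c'} \subseteq V\otimes\cD W
\]
is a HC bimodule. Its localization is a nonzero sub-bimodule of $V\otimes\cD W$. By Proposition \ref{prop:structure}, $\Phi(B)$ is a nonzero subrepresentation of $V$, and so $\Phi(B) = V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsect:proof}
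If some $E_\Gamma(c,c')$ is empty, then $\overline{\HC}(c,c') = 0$ by Corollary \ref{cor:embedding} and Theorem \ref{thm:image}. Otherwise, choose $n_\Gamma \in E_\Gamma(c,c')$ depending only on the orbit of $\Gamma$, so that $E_\Gamma(c,c') = n_\Gamma + m_\Gamma\ZZ$. Let $\chi$ be the character (\ref{eqn:chi}). The $\Gamma$-weights of $V^*$ lie in $n_\Gamma + m_\Gamma\ZZ$ if and only if those of $V\otimes\chi$ lie in $m_\Gamma\ZZ$. This in turn means that the subgroup of order $m_\Gamma$ of $W_\Gamma$ acts trivially on $V\otimes\chi$. These subgroups generate $W_c$. By Corollary \ref{cor:embedding} and Theorem \ref{thm:image}, the functor
\[
\overline{\HC}(c,c') \longrightarrow \Rep(W/W_c), \qquad B \longmapsto \Phi(B)\otimes\chi,
\]
is an equivalence. In particular $\overline{\HC}(c,c') \neq 0$, and part (1) follows from Lemma \ref{lemma:parameters}. If $c = c'$, we take all $n_\Gamma = 0$. The equivalence is then $\Phi$ itself, which is monoidal. This proves part (2). \qed

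\end{document}
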